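\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}

\title[Quenched propagation of chaos: a short proof]{Quenched propagation of chaos on inhomogeneous random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu\c{c}on proved that diffusions coupled through a diluted inhomogeneous random graph are close to independent nonlinear processes, uniformly over the vertices and for almost every graph, and that their empirical measure converges to the solution of a spatially extended Fokker--Planck equation. We give a short, self-contained proof of both statements. Once the time, the initial conditions and the Brownian paths are frozen, the error caused by the graph is a sum of independent bounded variables. Chernoff's method controls this sum, and Jensen's inequality carries the bound over to the mean-square norm. The dynamics, including the construction of the limit, is handled by one pathwise inequality. The argument needs fewer hypotheses than the original one and gives a better rate.
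\end{abstract}

\maketitle

\section{The model}

\subsection{The particle system}
Fix $T>0$ and write $[n]:=\{1,\ldots,n\}$. We study $n$ particles in $\R^d$ that evolve on $[0,T]$ according to
\begin{equation}\label{eq:system}
\dd\theta_{i,t}=c(\theta_{i,t})\,\dd t+\frac{\kappa_i^{(n)}}{n}\sum_{j=1}^n\xi_{i,j}^{(n)}\,\Gamma(\theta_{i,t},\theta_{j,t})\,\dd t+\sigma\,\dd B_{i,t},\qquad i\in[n].
\end{equation}
Here $c$ is the drift of an isolated particle and $\Gamma$ is the pair interaction. The $B_i$ are independent standard Brownian motions, and $\sigma$ is any constant matrix, zero included. The numbers $\xi_{i,j}^{(n)}\in\{0,1\}$ form the adjacency matrix of a graph, and the deterministic factor $\kappa_i^{(n)}>0$ makes up for its sparsity at vertex $i$.

Lu\c{c}on \cite{L} found the limit of \eqref{eq:system} as $n\to\infty$ for almost every realization of an inhomogeneous random graph. Our purpose is to give a simpler proof of this result, in both of its forms: propagation of chaos \cite[Theorem~2.9]{L} and convergence of the empirical measure \cite[Theorem~2.10]{L}. Numbers in \cite{L} refer to the arXiv version of November 2018. No result of that paper is used in our proofs.

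\subsection{The random graph}
The graphs are of the $W$-random type of \cite{LS,BCCZ}. Let $I\subset\R^p$ be closed and let $\ell$ be a probability measure on $I$. Vertex $i$ has a deterministic position $x_i=x_i^{(n)}\in I$. We write $\mathcal X$ for the array of all positions and $\ell_n:=\frac1n\sum_i\delta_{x_i}$.

\begin{definition}\label{def:graph}
Let $W_n:I^2\to[0,1]$ for $n\geq1$. The array $\Xi=(\xi_{i,j}^{(n)})_{i,j\in[n],\,n\geq1}$ is defined on a probability space $(\Omega,\mathbb P)$. For each $n$ and $i$, the entries $\xi_{i,1}^{(n)},\ldots,\xi_{i,n}^{(n)}$ are independent, and $\xi_{i,j}^{(n)}$ is Bernoulli with mean $W_n(x_i,x_j)$.
\end{definition}

Different rows need not be independent, so directed and undirected graphs are both covered. Loops are allowed. The Brownian motions and initial conditions live on a second space $(\mathbf\Omega,\mathbf P)$. Thus $\mathbb E$ averages over the graph, while $\bE$ averages over the dynamics with the graph held fixed.

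\subsection{The nonlinear process and its Fokker--Planck equation}
Let $W:I^2\to[0,\infty)$ be Borel. The limiting particle at position $x\in I$ starts from a given law $\nu_0^x$ and solves
\begin{equation}\label{eq:nonlin}
\dd\bar\theta_t^x=c(\bar\theta_t^x)\,\dd t+\int W(x,y)\,[\Gamma]_t(\bar\theta_t^x,y)\,\ell(\dd y)\,\dd t+\sigma\,\dd B_t,
\end{equation}
where
\begin{equation}\label{eq:field}
[\Gamma]_t(\theta,y):=\int\Gamma(\theta,\tilde\theta)\,\nu_t^y(\dd\tilde\theta),\qquad \nu_t^y=\text{law of }\bar\theta_t^y .
\end{equation}
By It\^o's formula, $\nu_t(\dd\theta,\dd x):=\nu_t^x(\dd\theta)\ell(\dd x)$ is a weak solution of
\begin{equation}\label{eq:FP}
\partial_t\nu_t=\tfrac12\nabla_\theta\cdot(\sigma\sigma^\dagger\nabla_\theta\nu_t)-\nabla_\theta\cdot\Big(\nu_t\Big(c(\theta)+\int W(x,y)\Gamma(\theta,\tilde\theta)\,\nu_t(\dd\tilde\theta,\dd y)\Big)\Big).
\end{equation}
This is the solution that appears in the theorems of \cite{L}. That \eqref{eq:FP} has no other weak solution is a separate fact, which we neither use nor reprove.

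\section{Main assumptions and results}

\subsection{General assumptions}\label{sec:assumptions}
The following conditions are in force throughout. All of them follow from those of \cite[Section~2.1]{L}.

\subsubsection{The kernel}
The macroscopic degrees are bounded:
\begin{equation}\label{hyp:W}
D:=\sup_{x\in I}\int W(x,y)\,\ell(\dd y)<\infty.
\end{equation}

\subsubsection{The coefficients}
The drift $c$ is locally Lipschitz with at most polynomial growth, and there are $L_c,L_\Gamma>0$ such that, for all values of the arguments,
\begin{align}
\langle\theta-\theta',\,c(\theta)-c(\theta')\rangle&\leq L_c|\theta-\theta'|^2,\label{hyp:c}\\
|\Gamma(\theta_1,\theta_2)-\Gamma(\theta_1',\theta_2')|&\leq L_\Gamma\big(|\theta_1-\theta_1'|+|\theta_2-\theta_2'|\big).\label{hyp:Gamma}
\end{align}

\subsubsection{The initial condition}
The map $x\mapsto\nu_0^x$ is measurable and
\begin{equation}\label{hyp:nu0}
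\sup_{x\in I}\int|\theta|^2\,\nu_0^x(\dd\theta)<\infty.
\end{equation}
The variables $\theta_{i,0}\sim\nu_0^{x_i}$, $i\in[n]$, are independent of each other and of the Brownian motions.

The letter $C$ denotes finite constants that may depend on $T$ and on the data of the model, but never on $n$, $i$, $t$, $\Xi$, a point of $I$ or a test function.

\subsection{Well-posedness and a priori estimates}
Let $w_1$ be the Wasserstein distance of order one on $\R^d$, and put
\[
\delta\mathcal W(x,y):=\int|W(x,z)-W(y,z)|\,\ell(\dd z).
\]
(In \cite{L} this integral is printed with $\dd z$, but the proof of Lemma~A.2 there shows that $\ell(\dd z)$ is meant.)

\begin{proposition}\label{prop:wellposed}
The problem \eqref{eq:nonlin}--\eqref{eq:field} has exactly one solution among the measurable families $(\nu_t^x)_{t\leq T,\,x\in I}$ with uniformly bounded first moments. There is $C_0>0$ such that, for all $t,x,y,\theta$,
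\begin{gather}
\bE|\bar\theta_t^x|^2\leq C_0,\qquad |[\Gamma]_t(\theta,y)|\leq C_0(1+|\theta|),\label{eq:apriori}\\
w_1(\nu_t^x,\nu_t^y)\leq C_0\big(w_1(\nu_0^x,\nu_0^y)+\delta\mathcal W(x,y)\big).\label{eq:regularity}
\end{gather}
\end{proposition}
The proof is in Appendix~\ref{sec:appendix}.

\subsection{Propagation of chaos}
Let $\bar\theta_i$ solve \eqref{eq:nonlin} with position $x_i$, initial value $\theta_{i,0}$ and noise $B_i$. The processes $\bar\theta_1,\ldots,\bar\theta_n$ are independent, and they do not depend on $\Xi$.

\subsubsection{Assumptions}
\begin{definition}\label{def:convergent}
The graphs \emph{converge} to $W$ if there are numbers $\kappa_n\geq1$ with
\begin{equation}\label{hyp:dilution}
\max_{i\in[n]}\kappa_i^{(n)}\leq\kappa_n,\qquad \eta_n:=\Big(\frac{\kappa_n\log n}{n}\Big)^{1/2}\longrightarrow0,
\end{equation}
and if
\begin{equation}\label{hyp:delta}
\delta_n:=\max_{i\in[n]}\frac1n\sum_{j=1}^n\big|\kappa_i^{(n)}W_n(x_i,x_j)-W(x_i,x_j)\big|\longrightarrow0.
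\end{equation}
\end{definition}

\begin{definition}\label{def:regular}
The kernel $W$ is \emph{regular} along $\mathcal X$ if
\begin{equation}\label{hyp:rows}
\sup_{n\geq1}\max_{i\in[n]}\int W(x_i,y)\,\ell_n(\dd y)<\infty
\end{equation}
and $\epsilon_n:=\max_{i\in[n]}\epsilon_{n,i}\to0$, where
\begin{equation}\label{hyp:epsilon}
\epsilon_{n,i}:=\int_0^T\!\!\int\Big|\int W(x_i,y)\,[\Gamma]_t(\theta,y)\,(\ell_n-\ell)(\dd y)\Big|^2\nu_t^{x_i}(\dd\theta)\,\dd t.
\end{equation}
\end{definition}

\begin{remark}\label{rem:compare}
These conditions follow from Definitions~2.7 and~2.8 of \cite{L}, which contain \eqref{hyp:delta} and \eqref{hyp:rows} unchanged. In place of $\eta_n\to0$, it is assumed there that $\kappa_n^2w_n=o(n/\log n)$, where $w_n\geq1/\kappa_n$ bounds the edge probabilities. This is stronger, since $\kappa_n\leq\kappa_n^2w_n$.

In place of $\epsilon_n\to0$, it is assumed that the integrals of the function
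\[
(y,z)\longmapsto W(x_i,y)W(x_i,z)\int_0^T\!\!\int\big\langle[\Gamma]_t(\theta,y),[\Gamma]_t(\theta,z)\big\rangle\,\nu_t^{x_i}(\dd\theta)\,\dd t
\]
against each of $\ell_n\otimes\ell_n-\ell\otimes\ell$, $(\ell_n-\ell)\otimes\ell$ and $\ell\otimes(\ell_n-\ell)$ tend to $0$ uniformly in $i$. The first of these measures minus the other two is $(\ell_n-\ell)^{\otimes2}$, and the integral against $(\ell_n-\ell)^{\otimes2}$ is $\epsilon_{n,i}$.
\end{remark}

\subsubsection{Result}
By Remark~\ref{rem:compare}, the next statement contains \cite[Theorem~2.9]{L}.

\begin{theorem}\label{th:chaos}
Assume that the graphs converge to $W$ and that $W$ is regular along $\mathcal X$. Then, $\mathbb P$-almost surely, for all large $n$,
\begin{equation}\label{eq:chaos}
\max_{i\in[n]}\bE\Big[\sup_{t\leq T}|\theta_{i,t}-\bar\theta_{i,t}|^2\Big]\leq C\big(\eta_n^2+\delta_n^2+\epsilon_n\big).
\end{equation}
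In particular, the left-hand side tends to $0$ for almost every $\Xi$.
\end{theorem}
The proof is in Section~\ref{sec:proof_chaos}.

\subsection{Convergence of the empirical measure}
Let $\nu_{n,t}:=\frac1n\sum_i\delta_{(\theta_{i,t},x_i)}$.

\subsubsection{Assumptions}
Suppose that, for some $\iota_1,\iota_2\in(0,1]$ and all $x,y\in I$,
\begin{equation}\label{hyp:holder}
w_1(\nu_0^x,\nu_0^y)\leq C|x-y|^{\iota_1},\qquad \delta\mathcal W(x,y)\leq C|x-y|^{\iota_2}.
\end{equation}
Put $\iota:=\iota_1\wedge\iota_2$ and $\|u\|_{\mathcal H_\iota}:=\sup|u|+\sup_{x\neq y}|u(x)-u(y)|/|x-y|^\iota$ for $u:I\to\R$. Suppose also that
\begin{equation}\label{hyp:positions}
d_{\mathcal H_\iota}(\ell_n,\ell):=\sup_{\|u\|_{\mathcal H_\iota}\leq1}|\langle\ell_n-\ell,u\rangle|\longrightarrow0.
\end{equation}

\subsubsection{Result}
The next statement contains \cite[Theorem~2.10]{L}.

\begin{theorem}\label{th:empirical}
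Add \eqref{hyp:holder} and \eqref{hyp:positions} to the hypotheses of Theorem~\ref{th:chaos}. Then, $\mathbb P$-almost surely, for all large $n$,
\[
\sup_{t\leq T}\bE\,|\langle\nu_{n,t}-\nu_t,\varphi\rangle|^2\leq C\,C_\varphi^2\big(\eta_n^2+\delta_n^2+\epsilon_n+d_{\mathcal H_\iota}(\ell_n,\ell)^2\big)\longrightarrow0
\]
for every $\varphi:\R^d\times I\to\R$ and $C_\varphi>0$ such that
\[
|\varphi(\theta,x)|\leq C_\varphi(1+|\theta|),\qquad|\varphi(\theta,x)-\varphi(\theta',y)|\leq C_\varphi\big(|\theta-\theta'|+|x-y|^\iota\big).
\]
\end{theorem}
The proof is in Section~\ref{sec:proof_empirical}.

\subsection{Links with the existing literature}

\subsubsection{The original proof}
The closest work is \cite{L}, and we know of no other proof of its theorems in their full generality. The difficulty specific to inhomogeneous graphs is the term
\begin{equation}\label{eq:graphterm}
\frac{\kappa_i^{(n)}}{n}\sum_{j=1}^n\big(\xi_{i,j}^{(n)}-W_n(x_i,x_j)\big)\,[\Gamma]_t(\bar\theta_{i,t},x_j).
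\end{equation}
Its norm in $L^2(\dd t\otimes\mathbf P)$ must be small for all $i$ at once, for almost every graph.

In \cite{L}, one integrates over $\dd t\otimes\mathbf P$ first. This produces a quadratic form in the edge variables. The form is bounded through $n^2$ auxiliary linear forms, and each of those through an entropy inequality for martingales and a Bennett-type estimate (Lemmas~4.2 and~4.3 and Proposition~4.4 there). We integrate last. At a fixed point of $[0,T]\times\mathbf\Omega$, the sum \eqref{eq:graphterm} is linear in the edge variables, and the inequality $e^u\leq1+u+u^2$ suffices. The quadratic form, the auxiliary forms and the imported concentration inequalities all disappear. The contribution of the graph to \eqref{eq:chaos} also improves, from $(\kappa_n^2w_n\log n/n)^{1/2}$ to $\kappa_n\log n/n$.

The second simplification concerns the limit process. In \cite[Appendix~A]{L}, it is built by a fixed point for a Wasserstein-type metric of high order. Its regularity in $x$ combines a coupling estimate with a propagator identity, which is derived from the backward Kolmogorov equation and a Yosida approximation. We iterate on the function $[\Gamma]$ in a supremum norm instead. One pathwise estimate then gives moments, existence, uniqueness and regularity, without stochastic calculus. We need neither square integrability of $W$ nor a lower bound on the degrees. The further results of \cite{L}, on spatial profiles and cut distance, are not discussed here.

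\subsubsection{Borrowed ideas}
The coupling with independent nonlinear processes and the fixed-point scheme are classical; see Sznitman \cite{S}. The splitting of the drift error and the orthogonality argument are those of \cite{DGL,L}. Estimating a distance rather than its square is common in coupling arguments, for instance in \cite{LP}, and \eqref{eq:stability} is a pathwise variant of \cite[Lemma~A.2]{L}. The hyperbolic cosine of a norm is the tool of Pinelis \cite{P}, whose inequalities for martingales in smooth Banach spaces would also give Lemma~\ref{lem:graph}, up to constants. Passing from scalar to function-valued sums by Jensen's inequality and Fubini's theorem is an old device from the theory of random series. Our contribution is to observe that this device settles \eqref{eq:graphterm}, because all its summands have a common square-integrable envelope.

\subsubsection{Other limit theorems}
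The short proofs in \cite{DGL,LP} concern homogeneous limits. There $[\Gamma]_t(\theta,y)$ does not depend on $y$, so \eqref{eq:graphterm} reduces to the fluctuation of one degree. Oliveira and Reis \cite{OR} reach sparser graphs for the empirical measure, with bounded coefficients and kernels. The graphon limits of \cite{BCW,CT} allow more general dynamics in some respects, but their error estimates are averaged over the graph. The entropy bounds of \cite{LYZ} hold for a fixed interaction matrix and rely on nondegenerate noise. The framework of \cite{L} has been carried over to Hawkes processes in \cite{A}.

\section{Examples}
This section illustrates the hypotheses. It is not used in the proofs of the theorems.

\subsection{Random positions}
Integrating last also shortens the verification of Definition~\ref{def:regular}. The following is proved in \cite[Proposition~3.4]{L} for $\chi>9$.

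\begin{proposition}
Let $x_1,x_2,\ldots$ be independent with law $\ell$. If $W$ vanishes on the diagonal and belongs to $L^\chi(\ell\otimes\ell)$ for some $\chi>4$, then $W$ is regular along almost every $\mathcal X$.
\end{proposition}

\begin{proof}
Write $\mathrm E$ for the expectation over the positions. The Marcinkiewicz--Zygmund inequality \cite[Section~10.3]{ChT} gives $\mathrm E|Y_1+\cdots+Y_N|^\chi\leq C_{\chi,d}N^{\chi/2}\,\mathrm E|Y_1|^\chi$ for centered i.i.d.\ vectors in $\R^d$. For a function $f$ on $I$ with $|f|\leq1$, let $S_{n,i}(f):=\int W(x_i,y)f(y)(\ell_n-\ell)(\dd y)$. Given $x_i$, the variable $nS_{n,i}(f)$ is a sum of $n-1$ centered i.i.d.\ terms, minus $\int W(x_i,y)f(y)\ell(\dd y)$. Hence
\[
\mathrm E\big[|S_{n,i}(f)|^\chi\,\big|\,x_i\big]\leq Cn^{-\chi/2}\int W(x_i,y)^\chi\,\ell(\dd y).
\]
Take $f=[\Gamma]_t(\theta,\cdot)/(C_0(1+|\theta|))$ and integrate against $(1+|\theta|)^2\nu_t^{x_i}(\dd\theta)\dd t$, whose mass is bounded by \eqref{eq:apriori}. Jensen's inequality gives $\mathrm E\,\epsilon_{n,i}^{\chi/2}\leq Cn^{-\chi/2}$. Also $\mathrm E|S_{n,i}(1)|^\chi\leq Cn^{-\chi/2}$. These bounds are summable over $n\geq1$ and $i\in[n]$. So $\epsilon_n\to0$ and $\max_i|S_{n,i}(1)|\to0$ almost surely. The second limit and \eqref{hyp:W} give \eqref{hyp:rows}.
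\end{proof}

\subsection{The dilution threshold}
Condition \eqref{hyp:dilution} cannot be relaxed to $\eta_n=O(1)$. Take $d=1$, $c=0$, $\Gamma=1$ and $W=1$. Let all the $\xi_{i,j}^{(n)}$ be independent with mean $\rho_n=\log n/(2n)$, and let $\kappa_i^{(n)}=1/\rho_n$ for $n\geq2$. Then $\delta_n=\epsilon_n=0$. The probability that no row of the adjacency matrix vanishes is $(1-(1-\rho_n)^n)^n\leq\exp(-n^{1/2+o(1)})$. So almost surely, for all large $n$, some row $i$ vanishes, and $|\theta_{i,T}-\bar\theta_{i,T}|=T$ for that $i$.

\section{Proofs of the convergence results}
Set
\[
a_{ij}:=\frac{\kappa_i^{(n)}}{n}\,\xi_{i,j}^{(n)}\in\Big[0,\frac{\kappa_n}{n}\Big],\qquad \bar a_{ij}:=\mathbb E\,a_{ij},\qquad A:=\sup_{n\geq1}\max_{i\in[n]}\sum_{j=1}^n\bar a_{ij}.
\]
By \eqref{hyp:delta} and \eqref{hyp:rows}, $A$ is finite.

\subsection{Two lemmas}
The first lemma is all that we need to know about the random graph.

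\begin{lemma}\label{lem:graph}
For each $n$ and $i\in[n]$, let $\mu_i$ be a probability measure on some measurable space, and let $f_{i1},\ldots,f_{in}$ be measurable functions from that space to $[-1,1]$. These objects may depend on $n$, but not on $\Xi$. Put $Z_i:=\sum_j(a_{ij}-\bar a_{ij})f_{ij}$. Then, $\mathbb P$-almost surely, for all large $n$,
\[
\max_{i\in[n]}\|Z_i\|_{L^2(\mu_i)}\leq(A+3)\,\eta_n.
\]
\end{lemma}

\begin{proof}
Let $n\geq2$ be such that $\eta_n\leq1$, and put $\lambda:=(\log n)/\eta_n$. At a fixed point $s$, the variables $U_j:=\lambda(a_{ij}-\bar a_{ij})f_{ij}(s)$ are independent and centered, with
\[
|U_j|\leq\lambda\frac{\kappa_n}{n}=\eta_n\leq1,\qquad\sum_j\mathbb E\,U_j^2\leq\lambda^2\frac{\kappa_n}{n}\sum_j\bar a_{ij}\leq A\log n.
\]
Since $e^u\leq1+u+u^2$ on $[-1,1]$, we get $\mathbb E\,e^{\pm\lambda Z_i(s)}\leq\prod_j(1+\mathbb E\,U_j^2)\leq n^A$. The function $v\mapsto\cosh\sqrt v=\sum_{m\geq0}v^m/(2m)!$ is convex on $[0,\infty)$. By Jensen's inequality and Fubini's theorem,
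\[
\mathbb E\cosh\big(\lambda\|Z_i\|_{L^2(\mu_i)}\big)\leq\int\mathbb E\cosh\big(\lambda Z_i(s)\big)\,\mu_i(\dd s)\leq n^A.
\]
Markov's inequality now gives
\[
\mathbb P\big(\|Z_i\|_{L^2(\mu_i)}>(A+3)\eta_n\big)\leq\frac{n^A}{\cosh((A+3)\log n)}\leq\frac2{n^3}.
\]
Sum over $i\in[n]$ and apply the Borel--Cantelli lemma.
\end{proof}

The second lemma is deterministic. It lets us treat $c$ as if it were Lipschitz.

\begin{lemma}\label{lem:path}
Let $X,Y:[0,T]\to\R^d$ be continuous. Suppose that $h:=X-Y$ is absolutely continuous, with $\dot h=c(X)-c(Y)+r$ almost everywhere. Then
\[
\sup_{s\leq t}|h_s|\leq|h_0|+\int_0^t\big(L_c|h_s|+|r_s|\big)\,\dd s,\qquad t\leq T.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the derivative of $(|h|^2+\varepsilon)^{1/2}$ is $\langle h,\dot h\rangle(|h|^2+\varepsilon)^{-1/2}$. By \eqref{hyp:c}, this is at most $L_c|h|+|r|$. Integrate and let $\varepsilon\to0$.
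\end{proof}

\subsection{Proof of Theorem~\ref{th:chaos}}\label{sec:proof_chaos}
Write $\|U\|^2:=\bE\int_0^T|U_t|^2\dd t$ for a process $U$, and put
\[
G_{i,t}(y):=[\Gamma]_t(\bar\theta_{i,t},y),\qquad F_{i,t}:=C_0(1+|\bar\theta_{i,t}|).
\]
These processes do not depend on $\Xi$. By \eqref{eq:apriori}, $|G_i(y)|\leq F_i$ for all $y$, and $0<\|F_i\|\leq C$.

\smallskip
\emph{Step 1: the graph.} Apply Lemma~\ref{lem:graph} with the probability measure $\mu_i:=\|F_i\|^{-2}F_i^2\,\dd t\otimes\mathbf P$ on $[0,T]\times\mathbf\Omega$. Take first $f_{ij}=1$, and then each of the $d$ coordinates of $G_i(x_j)/F_i$. We find that almost surely, for all large $n$ and all $i\in[n]$,
\begin{equation}\label{eq:good}
\sum_ja_{ij}\leq A+1,\qquad\Big\|\sum_j(a_{ij}-\bar a_{ij})\,G_i(x_j)\Big\|\leq\sqrt d\,(A+3)\,\eta_n\|F_i\|.
\end{equation}
From now on we fix $n\geq2$ and a graph satisfying \eqref{eq:good}.

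\smallskip
\emph{Step 2: the drift error.} The processes $\bar\theta_i$ solve \eqref{eq:system} up to the drift error
\[
R_i:=\sum_ja_{ij}\,\Gamma(\bar\theta_i,\bar\theta_j)-\int W(x_i,y)\,G_i(y)\,\ell(\dd y).
\]
With $M_{ij}:=\Gamma(\bar\theta_i,\bar\theta_j)-G_i(x_j)$, we have
\begin{multline*}
R_i=\sum_ja_{ij}M_{ij}+\sum_j(a_{ij}-\bar a_{ij})\,G_i(x_j)\\
+\sum_j\Big(\bar a_{ij}-\frac{W(x_i,x_j)}{n}\Big)G_i(x_j)+\int W(x_i,y)\,G_i(y)\,(\ell_n-\ell)(\dd y).
\end{multline*}
The last three terms have norms at most $C\eta_n$, $C\delta_n$ and $\epsilon_n^{1/2}$, by \eqref{eq:good}, \eqref{hyp:delta} and \eqref{hyp:epsilon} respectively.

For the first term, $\|M_{ij}\|\leq C$ by \eqref{hyp:Gamma} and \eqref{eq:apriori}. Moreover, $M_{i1},\ldots,M_{in}$ are orthogonal. Indeed, of two distinct indices $j,l$, one differs from $i$, say $j$. Given $(\bar\theta_m)_{m\neq j}$, the process $M_{il}$ is known and $M_{ij}$ is centered at each time. Hence
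\[
\Big\|\sum_ja_{ij}M_{ij}\Big\|^2\leq C\sum_ja_{ij}^2\leq C(A+1)\frac{\kappa_n}{n}\leq C\eta_n^2.
\]
Altogether,
\begin{equation}\label{eq:R}
\max_{i\in[n]}\|R_i\|^2\leq C\big(\eta_n^2+\delta_n^2+\epsilon_n\big).
\end{equation}

\smallskip
\emph{Step 3: Gr\"onwall's lemma.} Let $\Delta_{i,t}:=\sup_{s\leq t}|\theta_{i,s}-\bar\theta_{i,s}|$. The noise cancels in $\theta_i-\bar\theta_i$, so Lemma~\ref{lem:path} applies with $r=\sum_ja_{ij}\big(\Gamma(\theta_i,\theta_j)-\Gamma(\bar\theta_i,\bar\theta_j)\big)+R_i$. It gives
\begin{equation}\label{eq:Delta}
\Delta_{i,t}\leq\int_0^t\Big(L_c\Delta_{i,s}+L_\Gamma\sum_ja_{ij}(\Delta_{i,s}+\Delta_{j,s})+|R_{i,s}|\Big)\dd s.
\end{equation}
Gr\"onwall's lemma, applied path by path, yields $\max_i\Delta_{i,t}\leq C\sum_i\int_0^T|R_{i,s}|\dd s$. So the locally Lipschitz system \eqref{eq:system} does not explode, and $m_t:=\max_i(\bE\Delta_{i,t}^2)^{1/2}$ is bounded. Now take $L^2(\mathbf P)$-norms in \eqref{eq:Delta}. By Minkowski's inequality, the Cauchy--Schwarz inequality and \eqref{eq:good},
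\[
m_t\leq\big(L_c+2L_\Gamma(A+1)\big)\int_0^tm_s\,\dd s+\sqrt T\max_{i\in[n]}\|R_i\|.
\]
Gr\"onwall's lemma and \eqref{eq:R} give \eqref{eq:chaos}.\qed

\subsection{Proof of Theorem~\ref{th:empirical}}\label{sec:proof_empirical}
We may take $C_\varphi=1$. Let $u_t(x):=\int\varphi(\theta,x)\nu_t^x(\dd\theta)$. Then $|u_t|\leq C$ by \eqref{eq:apriori}. For $|x-y|\leq1$, the bounds \eqref{eq:regularity} and \eqref{hyp:holder} give
\[
|u_t(x)-u_t(y)|\leq|x-y|^\iota+w_1(\nu_t^x,\nu_t^y)\leq C|x-y|^\iota.
\]
Hence $\|u_t\|_{\mathcal H_\iota}\leq C$. Now write
\begin{multline*}
\langle\nu_{n,t}-\nu_t,\varphi\rangle=\frac1n\sum_i\big(\varphi(\theta_{i,t},x_i)-\varphi(\bar\theta_{i,t},x_i)\big)\\
+\frac1n\sum_i\big(\varphi(\bar\theta_{i,t},x_i)-u_t(x_i)\big)+\langle\ell_n-\ell,u_t\rangle.
\end{multline*}
The mean square of the first term is at most the left-hand side of \eqref{eq:chaos}. The second term is an average of independent centered variables with bounded variances, so its mean square is at most $C/n\leq C\eta_n^2$. The third is bounded in absolute value by $C\,d_{\mathcal H_\iota}(\ell_n,\ell)$. None of these bounds depends on $t$ or $\varphi$.\qed

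\appendix
\section{Well-posedness and regularity of the nonlinear process}\label{sec:appendix}
We prove Proposition~\ref{prop:wellposed}, using only Section~\ref{sec:assumptions} and Lemma~\ref{lem:path}.

Let $\mathcal S$ be the set of Borel functions $g:[0,T]\times\R^d\times I\to\R^d$ such that $g_t(\theta,y)$ is $L_\Gamma$-Lipschitz in $\theta$ and $g_t(\theta,y)-\Gamma(\theta,0)$ is bounded. For any $\beta>0$, this set is complete for the distance
\[
\varrho(g,g'):=\sup_{t,\theta,y}e^{-\beta t}\,|g_t(\theta,y)-g'_t(\theta,y)|.
\]
For $g\in\mathcal S$ and $x\in I$, put $b_t^{g,x}(\theta):=\int W(x,y)g_t(\theta,y)\ell(\dd y)$. By \eqref{hyp:W}, this function is $DL_\Gamma$-Lipschitz in $\theta$ and bounded by $C_g(1+|\theta|)$, with $C_g$ independent of $t$ and $x$. Consider
\begin{equation}\label{eq:linear}
X_t=X_0+\int_0^t\big(c(X_s)+b_s^{g,x}(X_s)\big)\dd s+\sigma B_t,
\end{equation}
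where $X_0\sim\nu_0^x$ is independent of $B$. For each Brownian path, this locally Lipschitz integral equation has a unique maximal solution $X^{g,x}$.

Let $Y$ be any continuous path of the form $Y_t=Y_0+\int_0^t(c(Y_s)+v_s)\dd s+\sigma B_t$, with $v$ integrable. Put $K:=e^{(L_c+DL_\Gamma)T}$. Lemma~\ref{lem:path} and Gr\"onwall's lemma give, as long as $X^{g,x}$ exists,
\begin{equation}\label{eq:stability}
|X_t^{g,x}-Y_t|\leq K\Big(|X_0-Y_0|+\int_0^t|b_s^{g,x}(Y_s)-v_s|\,\dd s\Big).
\end{equation}
We use this estimate with three choices of $Y$.

\subsection{Moments}
Take $Y=\sigma B$, so that $v=-c(\sigma B)$. The right-hand side of \eqref{eq:stability} at $t=T$ is bounded in $L^2(\mathbf P)$ uniformly in $x$, by \eqref{hyp:nu0} and the polynomial growth of $c$. Hence $X^{g,x}$ exists on $[0,T]$ and
\begin{equation}\label{eq:moments}
\sup_{x\in I}\bE\sup_{t\leq T}|X_t^{g,x}|^2<\infty.
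\end{equation}

\subsection{Existence and uniqueness}
The solution $X_t^{g,x}$ is a Borel function of $(t,x,X_0,B)$. Indeed, it is obtained by truncating $c$ outside a ball, taking the limit of the Picard iterates, and letting the radius tend to infinity. Together with \eqref{hyp:Gamma} and \eqref{eq:moments}, this shows that
\[
\Phi(g)_t(\theta,x):=\bE\,\Gamma(\theta,X_t^{g,x})
\]
defines a map $\Phi:\mathcal S\to\mathcal S$. Take $Y=X^{g',x}$ with $Y_0=X_0$ in \eqref{eq:stability}. The integrand is at most $De^{\beta s}\varrho(g,g')$, so
\[
\varrho\big(\Phi(g),\Phi(g')\big)\leq\frac{L_\Gamma KD}{\beta}\,\varrho(g,g').
\]
For large $\beta$, the map $\Phi$ is a contraction and has a unique fixed point $g$. The laws $\nu_t^x$ of $X_t^{g,x}$ then solve \eqref{eq:nonlin}--\eqref{eq:field}, with $[\Gamma]=g$. Conversely, for any measurable solution with bounded first moments, $[\Gamma]$ lies in $\mathcal S$ and is fixed by $\Phi$. It therefore equals $g$, which determines the solution. The bounds \eqref{eq:apriori} follow from \eqref{eq:moments} and from $g\in\mathcal S$.

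\subsection{Spatial regularity}
Let $g=[\Gamma]$ and take $Y=X^{g,y}$, where $(X_0,Y_0)$ is any coupling of $\nu_0^x$ and $\nu_0^y$ independent of $B$. By \eqref{eq:apriori}, the integrand in \eqref{eq:stability} is at most $C(1+|Y_s|)\,\delta\mathcal W(x,y)$, and so
\[
w_1(\nu_t^x,\nu_t^y)\leq\bE|X_t^{g,x}-Y_t|\leq C\big(\bE|X_0-Y_0|+\delta\mathcal W(x,y)\big).
\]
Taking the infimum over couplings, and enlarging $C_0$ if necessary, gives \eqref{eq:regularity}.\qed

\end{document}
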